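\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{The finite harmonic oscillator and Dirichlet $L$-functions:\\
a short proof of the correlation bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The auto-correlation, cross-correlation and supremum bounds for the
\textit{oscillator system} of Gurevich, Hadani and Sochen are deduced from
Weil's classical theorem on Dirichlet $L$-functions of the projective line.
The proof covers split and non-split tori, all time-frequency shifts and all
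finite fields of odd order, and it gives the same constants as the original
argument. Sheaves and Deligne's theory of weights are not used. The new step
expresses a squared cross-correlation through the second coefficient of an
$L$-polynomial of degree at most six.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} \textit{signal} whose period is an odd prime $p$ is a
vector in the space $\mathcal{H}=\mathbb{C}(\F_p)$ of functions on $\F_p$,
with inner product $\langle\phi,\varphi\rangle=\sum_t\phi(t)\overline{\varphi(t)}$.
Delay and the Doppler effect act on signals by
\[
\mathsf{L}_\tau\varphi(t)=\varphi(t+\tau),\qquad
\mathsf{M}_w\varphi(t)=e^{2\pi iwt/p}\varphi(t).
\]
Radar and multiple access communication call for many signals which can be
told apart after such shifts, and whose energy is spread evenly in time.

Gurevich, Hadani and Sochen \cite{GHS} found a family $\mathfrak{S}_O$ of
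about $p^3$ such signals, the \textit{oscillator system}. A maximal torus
$T\subset SL_2(\F_p)$ has order $p-1$ (\textit{split}) or $p+1$
(\textit{non-split}), and it acts on $\mathcal{H}$ through the Weil
representation. Let $\mathcal{B}_T$ contain one unit vector from each
one-dimensional eigenspace of $T$. The system $\mathfrak{S}_O$ is the union of
the sets $\mathcal{B}_T$. We give a new proof of the main theorem of
\cite{GHS}, which consists of four properties.

\begin{enumerate}
\item \emph{Auto-correlation.} If $\varphi\in\mathcal{B}_T$ and $(\tau,w)\neq0$, then
\[
|\langle\varphi,\mathsf{M}_w\mathsf{L}_\tau\varphi\rangle|\leq\frac{2\sqrt p}{\#T}.
\]
\item \emph{Cross-correlation.} If $\varphi_1\in\mathcal{B}_{T_1}$ and
$\varphi_2\in\mathcal{B}_{T_2}$ are different signals, then for all $\tau,w$
\[
|\langle\varphi_1,\mathsf{M}_w\mathsf{L}_\tau\varphi_2\rangle|
\leq\frac{4\sqrt p}{\sqrt{\#T_1\cdot\#T_2}}.
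\]
\item \emph{Supremum.} If $\varphi\in\mathcal{B}_T$, then
$|\varphi(t)|\leq2/\sqrt{\#T}$ for all $t$.
\item \emph{Fourier invariance.} The Fourier transform permutes
$\mathfrak{S}_O$, up to scalars of modulus one.
\end{enumerate}

\begin{remark}[The constants]
In \cite{GHS} the three bounds are displayed as $2/\sqrt p$, $4/\sqrt p$ and
$2/\sqrt p$. The proofs there lead to the bounds above, and $\#T$ is then
replaced by $p$. For non-split tori the displayed bounds follow from ours. For
split tori they are false as printed: Appendix \ref{app_ex} gives a
counterexample to the first over $\F_7$, and to the other two over $\F_{49}$,
where Properties 2 and 3 are attained with equality. For one split and one
non-split torus, both proofs give $4\sqrt p/\sqrt{p^2-1}$, and we do not claim
the slightly smaller value $4/\sqrt p$. The denominator $p-1$ in the
correlation bounds is also recorded in \cite{WG}.
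\end{remark}

The original proof uses the geometric Weil representation \cite{GH1}, perverse
sheaves, Laumon's stationary phase method and Deligne's theorem on weights
\cite{D}. The only deep result used here is Weil's theorem of 1948 \cite{W1}.
Some input of this kind is needed, since for the Legendre sequence Property 1
is Weil's estimate for a Kloosterman sum. We first recall what was already
known to follow from Weil's theorem, and then describe the new step.

\subsection{Model example (one torus)}

The projector onto $\varphi\in\mathcal{B}_T$ is an average over $T$, so
Properties 1 and 3 concern character sums in one variable. The sum for
Property 1 appears in work of Gurevich and Hadani \cite{GH2} and of Kelmer
\cite{Ke}. Kurlberg, Rosenzweig and Rudnick \cite[Appendix A]{KRR}, following
Li \cite{Li}, estimate sums of this type by parametrizing $T$ rationally and
applying Weil's theorem. Property 3 was deduced from Weil's theorem by Kurlberg
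and Rudnick \cite{KR} for split tori, and by Kurlberg \cite{Ku} for non-split
tori. Our treatment of one torus is a variant of these arguments, and we claim
no novelty for it.

One part of Property 2 is also a sum in one variable. Split tori with a common
eigenline give the signals $\mu(t)e^{2\pi iat^2/p}$, with $\mu$ a
multiplicative character. Wang and Gong \cite{WG} asked for a direct proof of
the correlation bounds for this subfamily, and Schmidt \cite{S} gave one.

\subsection{Two tori}

For a general pair of tori, the squared cross-correlation is a sum over
$T_1\times T_2$, and one needs square-root cancellation in both variables. We
know of no earlier proof of this which avoids Deligne's theory.

Our observation is that the two variables can be read as the coefficients of a
binary quadratic form $D$, and that the summand is then the value at $D$ of a
\textit{Dirichlet character} whose modulus has degree eight. Summing over all
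$D$ gives the coefficient of $u^2$ in an $L$-polynomial
$\prod_{i=1}^{6}(1-\alpha_iu)$ with $|\alpha_i|\leq\sqrt p$. The identity
element of $T_1\times T_2$ contributes one further term, equal to $p$. Thus the
constant in Property 2 comes from
\[
4^2=1+\binom62 .
\]

\subsection{Structure of the paper}

Section \ref{sec_pre} fixes notation, and Section \ref{sec_dir} states Weil's
theorem. Section \ref{sec_osc} proves the four properties; the new character is
constructed in Subsection \ref{sub_general}. Four short technical proofs are
collected in Appendix \ref{app_pf}, and the examples are in Appendix \ref{app_ex}.

\subsection{Remark about field extensions}

From now on $\F=\F_q$ is any finite field of odd characteristic $p$. We fix a
non-trivial additive character $\psi$ of $\F$, and write $\sigma$ for the
quadratic character of $\F^\times$. Multiplicative characters are extended by
zero to non-invertible elements.

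\section{Preliminaries from representation theory\label{sec_pre}}

\subsection{The Heisenberg and Weil representations}

Let $V=\F^2$, with symplectic form $\omega((\tau,w),(\tau',w'))=\tau w'-\tau'w$.
On $\mathcal{H}=\mathbb{C}(\F)$ put
$\pi(\tau,w)=\psi(\frac12\tau w)\mathsf{M}_w\mathsf{L}_\tau$, where
$\mathsf{M}_w$ is multiplication by $\psi(wt)$. Then
\[
\pi(u)\pi(v)=\psi(\tfrac12\omega(u,v))\,\pi(u+v),\qquad
\Tr\pi(v)=q\,\mathbf{1}_{v=0}.
\]
The \textit{Weil representation} \cite{Ge} is a unitary representation $\rho$
of $Sp=SL_2(\F)$ on $\mathcal{H}$ such that
\begin{equation}\label{egorov}
\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv).
\end{equation}
We use nothing about $\rho$ beyond this defining property.

\subsection{The Weyl transform}

We normalize the Weyl transform of an operator $A$ as $W_A(v)=\Tr(A\pi(-2v))$.
The operators $q^{-1/2}\pi(v)$ form an orthonormal basis of
$\mathsf{End}(\mathcal{H})$. This fact and the multiplication rule give
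\begin{equation}\label{parseval}
\Tr(AB^*)=\frac1q\sum_{v\in V}W_A(v)\overline{W_B(v)},\qquad
W_{\pi(h)A\pi(-h)}(v)=\psi(2\omega(h,v))\,W_A(v).
\end{equation}

\subsection{Quadratic forms}

Equip the traceless $2\times2$ matrices with the bilinear form
$(Y,Y')=\frac12\Tr(YY')$. The square of such a matrix is the scalar
$Y^2=(Y,Y)=-\det Y$, and $\omega(Yu,v)=-\omega(u,Yv)$. The rule
\[
Q_Y(v)=\omega(Yv,v)
\]
identifies traceless matrices with binary quadratic forms, and $Q_Y$ has
discriminant $4Y^2$. The usual formula for the resultant of two quadratic forms
becomes
\begin{equation}\label{res}
\Res(Q_Y,Q_{Y'})=4\left((Y,Y')^2-Y^2\,Y'^2\right).
\end{equation}
This is a polynomial identity, so it holds over every commutative $\F$-algebra.

If $Y^2\neq0$, then $Q_Y(v)+2\omega(v,h)=Q_Y(v-Y^{-1}h)+Q_Y(h)/Y^2$.
Diagonalizing $Q_Y$ and multiplying two quadratic Gauss sums, we get
\begin{equation}\label{gauss}
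\Gamma_h(Y):=\frac1q\sum_{v\in V}\psi\big(Q_Y(v)+2\omega(v,h)\big)
=\sigma(Y^2)\,\psi\big(Q_Y(h)/Y^2\big).
\end{equation}
We keep the notation $\Gamma_h(Y)$ for the sum when $Y^2=0$.

\section{Dirichlet characters on the projective line\label{sec_dir}}

\subsection{Weil's theorem}

A \textit{form} will mean a non-zero homogeneous polynomial in two variables
over $\F$.

\begin{definition}
A \textbf{character modulo a form} $\mathfrak{m}$ is a completely
multiplicative complex function $\lambda$ on forms, equal to $1$ on
$\F^\times$, such that:
\begin{itemize}
\item $|\lambda(D)|=1$ if $D$ is prime to $\mathfrak{m}$, and $\lambda(D)=0$ otherwise;
\item $\lambda(D)=\lambda(D')$ if $\deg D=\deg D'$ and $\mathfrak{m}$ divides $D-D'$.
\end{itemize}
It is \textbf{non-principal} if it takes two different non-zero values on forms
of the same degree. We write $c_k(\lambda)$ for the sum of $\lambda(D)$ over
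the forms of degree $k$, taken up to scalars.
\end{definition}

\begin{theorem}[Weil]\label{weil}
If $\lambda$ is a non-principal character modulo a form of degree $n$, then
$\sum_kc_k(\lambda)u^k=\prod_{i=1}^{n-2}(1-\alpha_iu)$ with
$|\alpha_i|\leq\sqrt q$. In particular,
\[
|c_k(\lambda)|\leq\binom{n-2}{k}q^{k/2}.
\]
\end{theorem}

Forms up to scalars are the effective divisors on $\mathbb{P}^1$, so this is
the Riemann hypothesis for ray class characters of $\F(x)$; see \cite{W1},
\cite[Appendix V]{W2} or \cite[Chapter 9]{R}. The character need not be
primitive. If its conductor has degree $n_0$, the primitive $L$-function has
$n_0-2$ inverse roots of modulus $\sqrt q$, the omitted Euler factors add at
most $n-n_0$ of modulus $1$, and the remaining $\alpha_i$ are zero.

\subsection{Sums in one variable}

We need two consequences of the case $k=1$, both proved in Appendix
\ref{app_pf}. The first is standard (compare \cite[Chapter 6]{Li}). Let $E$ be
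a product of finite extensions of $\F$, of total dimension $m$. Let $\eta$ be a
character of $E^\times$, and let $\theta\in E$.

\begin{lemma}\label{one}
Suppose that $\eta$ is non-trivial on $\F[\theta]^\times$, and that
$f\in\F[x]$ has degree at most $r$, where $r\geq0$. Then
\[
\Big|\sum_{x\in\F}\eta(x+\theta)\psi(f(x))\Big|\leq(m+r-1)\sqrt q.
\]
\end{lemma}

\begin{lemma}\label{line}
Suppose that $\eta$ is trivial on $\F^\times$ and that $\theta$ is invertible.
For $a\in\F^\times$ and $c\in\F$,
\[
\Big|\sum_{s\in\F^\times}\eta(s+\theta)\sum_{x\in\F}\psi(asx^2+2cx)\Big|\leq
\begin{cases}(m+1)q,&c\neq0,\\ mq,&c=0.\end{cases}
\]
\end{lemma}

\section{Oscillator functions\label{sec_osc}}

\subsection{The theory of tori}

Let $X$ be a traceless matrix with $d=X^2\neq0$. Put $\varepsilon=\sigma(d)$
and $E=\F[X]$, and let $z\mapsto\bar z$ be the automorphism of $E$ taking $X$
to $-X$. The tori in $Sp$ are the groups
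\[
T=\{z\in E:z\bar z=1\}.
\]
The algebra $E$ is $\F\times\F$ in the split case $\varepsilon=1$, and
$\F_{q^2}$ in the non-split case $\varepsilon=-1$. The group $T$ is cyclic of
order $q-\varepsilon$; let $\sigma_T$ be its quadratic character. The map
$z\mapsto z/\bar z$ is an isomorphism $E^\times/\F^\times\to T$. The
non-trivial classes in $E^\times/\F^\times$ are represented once each by the
elements $s+X$, with $s\in\F$ and $s^2\neq d$.

For a character $\chi\neq\sigma_T$ of $T$, let $P_\chi$ be the orthogonal
projector onto the $\chi$-eigenspace of $\rho|_T$, and define
\[
\eta(z)=(\overline\chi\sigma_T)(z/\bar z).
\]
This character of $E^\times$ is non-trivial, but trivial on $\F^\times$. Hence
\begin{equation}\label{orth}
\sum_{s\in\F}\eta(s+X)=-1.
\end{equation}

\begin{theorem}\label{proj}
For $\chi\neq\sigma_T$ the projector $P_\chi$ has rank one, and
\begin{equation}\label{formula}
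\#T\cdot W_{P_\chi}(v)=q\,\mathbf{1}_{v=0}
+\varepsilon\sum_{s\in\F}\eta(s+X)\,\psi\big(sQ_X(v)/d\big).
\end{equation}
\end{theorem}

This formula is known \cite{GH2,Ke}. Appendix \ref{app_pf} derives it directly
from (\ref{egorov}).

\subsection{The oscillator system}

The set $\mathcal{B}_T$ consists of one unit vector in the image of each
$P_\chi$, $\chi\neq\sigma_T$, and $\mathfrak{S}_O$ is the union of these sets.
For $q>3$, counting pairs of eigenlines gives $q(q+1)/2$ split and $q(q-1)/2$
non-split tori, and so $q(q^2-q-1)$ signals (compare \cite{WG}).

\begin{proposition}[Auto-correlations]\label{auto}
If $\varphi\in\mathcal{B}_T$ and $0\neq h\in V$, then
$|\langle\varphi,\pi(h)\varphi\rangle|\leq2\sqrt q/\#T$.
\end{proposition}

\begin{proposition}[Cross-correlations]\label{cross}
If $\varphi_1\in\mathcal{B}_{T_1}$ and $\varphi_2\in\mathcal{B}_{T_2}$ are
different signals and $h\in V$, then
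\[
\mathcal{I}:=\#T_1\cdot\#T_2\cdot|\langle\varphi_1,\pi(h)\varphi_2\rangle|^2\leq16q.
\]
If $T_1=T_2$, then $\mathcal{I}\leq4q$.
\end{proposition}

\begin{proposition}[Supremum]\label{sup}
Let $0\neq e\in V$, and let $f$ be a unit common eigenvector of the operators
$\pi(xe)$, $x\in\F$. Then $|\langle\varphi,f\rangle|\leq2/\sqrt{\#T}$ for all
$\varphi\in\mathcal{B}_T$.
\end{proposition}

The delta functions of any Schr\"odinger model are such eigenvectors, so this
bounds the supremum of $\varphi$ in every model. For $\mathcal{H}$ itself, take
$e=(0,1)$.

\begin{proposition}[Fourier invariance]\label{fourier}
Up to scalars of modulus one, $\mathfrak{S}_O$ is permuted by every $\rho(g)$
and by the Fourier transform $\mathsf{F}\varphi(t)=q^{-1/2}\sum_s\psi(ts)\varphi(s)$.
\end{proposition}

\subsection{Proof of Proposition \ref{auto}}

We have $\langle\varphi,\pi(h)\varphi\rangle=W_{P_\chi}(h/2)$. Apply Lemma
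\ref{one}, with $m=2$ and $r=1$, to the sum in (\ref{formula}).\hfill$\square$

\subsection{Proof of Proposition \ref{cross}}

Attach $X_i,d_i,\varepsilon_i,E_i,\eta_i$ and the projector $P_i$ to
$\varphi_i$, choosing $X_1=X_2$ if $T_1=T_2$. Put $Q_i=Q_{X_i}$,
$b=(X_1,X_2)$ and $\kappa=b^2-d_1d_2$. By (\ref{res}), the forms $Q_1$ and
$Q_2$ are coprime exactly when $\kappa\neq0$.

\subsubsection{Explicit expression}

We have $|\langle\varphi_1,\pi(h)\varphi_2\rangle|^2=\Tr(P_1\pi(h)P_2\pi(-h))$.
Substituting (\ref{formula}) into (\ref{parseval}) and using (\ref{orth}) gives
\[
\mathcal{I}=q-\varepsilon_1-\varepsilon_2+\varepsilon_1\varepsilon_2
\sum_{s,t\in\F}\eta_1(s+X_1)\,\overline\eta_2(t+X_2)\,\Gamma_h(Y_{s,t}),
\qquad Y_{s,t}=\frac{sX_1}{d_1}-\frac{tX_2}{d_2}.
\]
Define a quadratic and a linear function of $(s,t)$ by
\begin{align*}
\Delta&=d_1d_2\,Y_{s,t}^2=d_2s^2-2bst+d_1t^2,\\
\ell&=d_1d_2\,Q_{Y_{s,t}}(h)=d_2Q_1(h)\,s-d_1Q_2(h)\,t.
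\end{align*}
Then (\ref{gauss}) yields
\begin{equation}\label{master}
\mathcal{I}=q-\varepsilon_1-\varepsilon_2+S+S_0,\qquad
S=\sum_{\Delta(s,t)\neq0}\eta_1(s+X_1)\,\overline\eta_2(t+X_2)\,
\sigma(\Delta)\,\psi(\ell/\Delta),
\end{equation}
where $S_0$ collects the terms with $\Delta=0$. These terms lie on at most two
lines, and Lemma \ref{line} gives the following estimate (see Appendix
\ref{app_pf}).

\begin{lemma}\label{sing}
Suppose that $X_1,X_2$ are linearly independent, and let $j\leq2$ be the number
of common zeros of $\Delta$ and $\ell$ in $\mathbb{P}^1(\F)$. If $h\neq0$, then
$j\leq1$ and $|S_0|\leq5jq$. If $h=0$, then $|S_0|\leq(4j+1)q$.
\end{lemma}

\subsubsection{Estimation}

The main point is the next statement.

\begin{proposition}\label{general}
Suppose that $\kappa\neq0$. There is a non-principal character $\lambda$ with
$|c_2(\lambda)|=|S-\varepsilon_1-\varepsilon_2|$, modulo a form of degree $8-j$
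if $h\neq0$, and of degree $6$ if $h=0$.
\end{proposition}

For $\kappa\neq0$, formula (\ref{master}), Theorem \ref{weil} and Lemma
\ref{sing} now give
\[
\frac{\mathcal{I}}{q}\leq1+\frac{|c_2(\lambda)|}{q}+\frac{|S_0|}{q}\leq
\begin{cases}
1+\binom62+0=16,&h\neq0,\ j=0,\\[2pt]
1+\binom52+5=16,&h\neq0,\ j=1,\\[2pt]
1+\binom42+9=16,&h=0.
\end{cases}
\]
The remaining pairs of tori are covered by a change of variable.

\begin{proposition}\label{special}
Suppose that $\kappa=0$. Then $\mathcal{I}\leq4q$ if $X_1,X_2$ are
proportional, and $\mathcal{I}\leq14q$ otherwise.
\end{proposition}

Proposition \ref{cross} thus follows from the next two subsections.

\subsection{Proof of Proposition \ref{general}\label{sub_general}}

Put $Z=X_1X_2-b$. This matrix is traceless and orthogonal to $X_1$ and $X_2$,
and taking determinants in $X_1X_2=b+Z$ gives $Z^2=\kappa$. The plane $\Pi$
spanned by $X_1,X_2$ has Gram determinant $-\kappa\neq0$, so $X_1,X_2,Z$ is a
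basis of the traceless matrices. Let $J=Q_Z$, that is,
$J(v)=\omega(X_1v,X_2v)$. Every quadratic form can be written uniquely as
\begin{equation}\label{D}
D=rJ+tQ_1-sQ_2=Q_{rZ+U},\qquad U=tX_1-sX_2,\qquad U^2=\Delta(s,t).
\end{equation}
We define three characters on forms of all degrees, and evaluate them on
(\ref{D}).

\subsubsection{The characters modulo $Q_1$ and $Q_2$}

Write $\delta_i$ for $X_i$ regarded as a scalar in $E_i$, and extend $\omega$
and all matrices $E_i$-linearly to $V\otimes E_i$. Choose $v_i\in V$ with
$Q_i(v_i)\neq0$, and put $e_i=X_iv_i+\delta_iv_i\in V\otimes E_i$. Then
$X_ie_i=\delta_ie_i$. In the basis $X_iv_i,v_i$ we have $e_i=(1,\delta_i)$, and
$Q_i$ is a multiple of $y^2-d_ix^2$. So $Q_i(e_i)=0$, and $D(e_i)$ is
invertible exactly when $D$ is prime to $Q_i$. Therefore
\[
\lambda_1(D)=\eta_1(D(e_1)),\qquad\lambda_2(D)=\overline\eta_2(D(e_2))
\]
are characters modulo $Q_1$ and $Q_2$. The formula for $J$ gives
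$J(e_1)=-\delta_1Q_2(e_1)$ and $J(e_2)=\delta_2Q_1(e_2)$. Hence, for $D$ as in
(\ref{D}),
\begin{equation}\label{val12}
D(e_1)=-Q_2(e_1)\,(s+r\delta_1),\qquad D(e_2)=Q_1(e_2)\,(t+r\delta_2).
\end{equation}
The factors $Q_2(e_1)$ and $Q_1(e_2)$ are invertible, because $Q_1$ and $Q_2$
are coprime.

\subsubsection{The character modulo $J^2$}

Since $\Pi$ is non-degenerate, there is a unique $N\in\Pi$ with
$\ell(s,t)=-2(U,N)$ for all $s,t$. Over the ring $\F[\xi]/(\xi^2)$, put
$J_\xi=J+\xi Q_N$. For a form $D$, define
\[
\Res(D,J_\xi)=R_0+R_1\xi,\qquad\lambda_3(D)=\sigma(R_0)\,\psi(R_1/R_0),
\]
with $\lambda_3(D)=0$ if $R_0=\Res(D,J)$ vanishes. The resultant is
multiplicative in $D$, equals $c^2$ on a constant $c$, and in each degree
depends only on $D$ modulo $J_\xi$. Since $J^2=J_\xi J_{-\xi}$, it follows that
$\lambda_3$ is a character modulo $\mathfrak{m}_3=J^2$. For $D$ as in
(\ref{D}), formula (\ref{res}) gives
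\begin{equation}\label{val3}
\Res(D,J_\xi)=4\Big(\big(r\kappa+\xi(U,N)\big)^2-(r^2\kappa+\Delta)\kappa\Big)
=-4\kappa\,(\Delta+\xi r\ell).
\end{equation}

In two cases a smaller modulus will do. If $h=0$, then $N=0$, and we take
$\mathfrak{m}_3=J$. If $h\neq0$ and $j=1$, then some non-zero $U_0\in\Pi$ has
$U_0^2=(U_0,N)=0$. The orthogonal complement of $U_0$ in $\Pi$ is $\F U_0$, so
$N\in\F U_0$. The form $Q_{U_0}$ is a scalar multiple of the square of a linear
form $L$, and $J=LL'$ because $\Res(Q_{U_0},J)=0$ by (\ref{res}). Thus
$J_\xi=L(L'+\xi cL)$ for some $c\in\F$. This divides $LL'^2$, and we take
$\mathfrak{m}_3=LL'^2$.

\subsubsection{The second coefficient}

The product $\lambda=\lambda_1\lambda_2\lambda_3$ is a character modulo
$Q_1Q_2\mathfrak{m}_3$, which has the required degree. To see that it is
non-principal, take an irreducible form of large degree, and add to it the
multiples of $Q_2\mathfrak{m}_3$ of that degree. The values of $\lambda_2$ and
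$\lambda_3$ do not change. The value at $e_1$ runs through $E_1$, since
$Q_2(e_1)$ and $J(e_1)$ are invertible, and $\eta_1$ is non-trivial.

By (\ref{val12}) and (\ref{val3}), there is a constant $C$ of modulus one such
that
\[
\lambda(rJ+tQ_1-sQ_2)=C\,\eta_1(s+rX_1)\,\overline\eta_2(t+rX_2)\,
\sigma(\Delta)\,\psi(r\ell/\Delta),
\]
where the right side is read as zero if $\Delta=0$. Sum over
$(r:s:t)\in\mathbb{P}^2(\F)$. The points with $r=1$ give $CS$. The points with
$r=0$ give $C$ times the sum of $\sigma(\Delta)$ over those $(s:t)$ with
$st\neq0$. The sum of $\sigma(\Delta)$ over all of $\mathbb{P}^1(\F)$ is zero,
because the smooth conic $y^2=\Delta(s,t)$ has $q+1$ points. The two omitted
terms are $\sigma(d_1)$ and $\sigma(d_2)$. Hence
$c_2(\lambda)=C(S-\varepsilon_1-\varepsilon_2)$.\hfill$\square$

\subsection{Proof of Proposition \ref{special}}

Replacing $X_2$ by $(d_1/b)X_2$, we may assume that $d_1=d_2=b=d$. Identify
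$E_1$ and $E_2$ with $E=\F[\delta]/(\delta^2-d)$ by $X_i\mapsto\delta$, and put
$\varepsilon=\sigma(d)$. Now $\Delta=d(s-t)^2$. The substitution
\[
z=x+y\delta=\frac{s+\delta}{s-t},\qquad z-1=\frac{t+\delta}{s-t}
\]
is a bijection from the pairs with $s\neq t$ onto $E\setminus\F$. With
$\alpha=Q_1(h)-Q_2(h)$ and $\beta=Q_2(h)$, we have
\[
\ell/\Delta=\alpha xy+\beta y=\Tr_{E/\F}f(z),\qquad
f(z)=\frac{\alpha z^2+2\beta z}{4\delta}.
\]
Let $K=\sum_{z\in E}\eta_1(z)\overline\eta_2(z-1)\psi(\Tr_{E/\F}f(z))$. The
terms with $z\in\F$ add up to $q-2$. So $S=\varepsilon(K-q+2)$, and
(\ref{master}) becomes
\[
\mathcal{I}=(1-\varepsilon)q+\varepsilon K+S_0.
\]

If $E$ is a field, then $K$ is a sum in one variable over $\F_{q^2}$. If
$E=\F\times\F$, then $\eta_i(z_1,z_2)=\mu_i(z_1/z_2)$ with $\mu_i$ non-trivial,
and $K$ is a product of two sums in one variable over $\F$. Apply Lemma
\ref{one} over the relevant ground field, with $m=2$ and $\theta=(0,-1)$. In
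both cases we get $|K|\leq9q$. If $\alpha=0$, we get $|K|\leq2q$ for
$\varepsilon=-1$, and $|K|\leq4q$ for $\varepsilon=1$.

Suppose that $X_1,X_2$ are proportional. After our scaling they are equal, so
$\alpha=0$. If $h=0$, the two signals are orthogonal. If $h\neq0$, then
$S_0=0$, since $Y_{s,s}=0$ and $\Gamma_h(0)=0$. Hence $\mathcal{I}\leq4q$ for
either sign of $\varepsilon$.

Otherwise the greatest common divisor of $Q_1$ and $Q_2$ is a linear form over
$\F$, so $\varepsilon=1$. Here $j\leq1$, and Lemma \ref{sing} gives
$\mathcal{I}\leq9q+5q$.\hfill$\square$

\subsection{Proof of Proposition \ref{sup}}

The projector onto the common eigenspace containing $f$ is
$\frac1q\sum_x\psi(2cx)\pi(-2xe)$ for some $c\in\F$. It has trace one, so its
image is $\mathbb{C}f$. With $a=Q_X(e)/d$, formula (\ref{formula}) gives
\[
\#T\cdot|\langle\varphi,f\rangle|^2
=1+\frac\varepsilon q\sum_{s\in\F}\eta(s+X)\sum_{x\in\F}\psi(asx^2+2cx).
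\]
If $a=0$, this is at most $2$ by (\ref{orth}). If $a\neq0$, separate the term
$s=0$ and apply Lemma \ref{line} with $m=2$. The result is at most $1+0+3$ when
$c\neq0$, and at most $1+1+2$ when $c=0$.\hfill$\square$

\subsection{Proof of Proposition \ref{fourier}}

The operator $\rho(g)$ carries eigenspaces of $T$ to eigenspaces of $gTg^{-1}$,
and conjugation matches the two quadratic characters. Direct computation gives
$\mathsf{F}\pi(\tau,w)\mathsf{F}^{-1}=\pi(w,-\tau)$. Since the $\pi(v)$ span
$\mathsf{End}(\mathcal{H})$, (\ref{egorov}) shows that $\mathsf{F}$ is a scalar
multiple of
$\rho\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.\hfill$\square$

\appendices

\section{Proofs of technical statements\label{app_pf}}

\subsection{Proof of Lemma \ref{one}}

We may assume that $f(0)=0$. Put $\lambda(D)=0$ if $y$ divides $D(x,y)$.
Otherwise factor $D=c\prod_i(x+a_iy)$ over $\overline{\F}$, and put
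\[
\lambda(D)=\eta\big(D(\theta,1)/c\big)\,\psi\Big(\sum_if(a_i)\Big).
\]
By Newton's identities, $\sum_if(a_i)$ lies in $\F$ and depends only on the
first $r+1$ coefficients of $D$. So $\lambda$ is a character modulo $y^{r+1}$
times the homogenized minimal polynomial of $\theta$, a form of degree at most
$m+r+1$. In large degree, $D(\theta,1)$ runs through $\F[\theta]$ while those
coefficients stay fixed, so $\lambda$ is non-principal. The sum in the lemma is
$c_1(\lambda)$, and Theorem \ref{weil} applies.\hfill$\square$

\subsection{Proof of Lemma \ref{line}}

Put $u=1/s$. The inner sum is $\gamma\,\sigma(au)\psi(-c^2u/a)$, where $\gamma$
is a Gauss sum of modulus $\sqrt q$. Also
$\eta(s+\theta)=\eta(\theta)\eta(u+\theta^{-1})$. Apply Lemma \ref{one} to the
algebra $E\times\F$, the element $(\theta^{-1},0)$ and the character
$\eta\times\sigma$, which is non-trivial already on $\F^\times$. Take $r=1$ if
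$c\neq0$, and $r=0$ if $c=0$.\hfill$\square$

\subsection{Proof of Theorem \ref{proj}}

An element $g\neq1$ of $T$ is $(s+X)/(s-X)$ for a unique $s$. Given $v$, put
$u=v+sX^{-1}v$, so that $g^{-1}u=u-2v$. By (\ref{egorov}),
\[
\Tr\rho(g)=\Tr\big(\pi(u)\rho(g)\pi(-u)\big)
=\Tr\big(\rho(g)\pi(u-2v)\pi(-u)\big)=\psi(\omega(v,u))\,W_{\rho(g)}(v).
\]
Thus
\begin{equation}\label{kernel}
W_{\rho(g)}(v)=\Tr\rho(g)\cdot\psi\big(sQ_X(v)/d\big),
\end{equation}
and (\ref{parseval}) with $A=B=\rho(g)$ gives $|\Tr\rho(g)|=1$.

As in \cite{Ku}, this controls the multiplicities. Subtract the character of
the regular representation of $T$ from that of $\rho|_T$. The difference equals
$\varepsilon$ at $1$ and has modulus one everywhere. A virtual character of
norm one is irreducible up to sign, so the difference is $\varepsilon\chi_0$
for some character $\chi_0$ of $T$. The product of all characters of $T$ is
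$\sigma_T$, whence $\det\rho|_T=\sigma_T\chi_0^{\varepsilon}$. But $Sp$ is
generated by elements of order $p$, and $p$ does not divide $\#T$. So
$\det\rho|_T$ is trivial, and $\chi_0=\sigma_T$.

It follows that each $\chi\neq\sigma_T$ occurs once, and that
$\Tr\rho(g)=\varepsilon\sigma_T(g)$ for $g\neq1$. Substituting (\ref{kernel})
into $\#T\cdot P_\chi=\sum_{g\in T}\overline\chi(g)\rho(g)$ gives
(\ref{formula}).\hfill$\square$

\subsection{Proof of Lemma \ref{sing}}

The term $(s,t)=(0,0)$ has modulus $q$ if $h=0$, and vanishes otherwise. Every
other term of $S_0$ lies on a line $\F(s_0,t_0)$ with $\Delta(s_0,t_0)=0$. Here
$s_0t_0\neq0$, and $Y=Y_{s_0,t_0}$ is non-zero and nilpotent. Choose symplectic
coordinates $(x,y)$ in which $\ker Y$ is the line $x=0$. Then $Q_Y=ax^2$ with
$a\neq0$. Writing $h=(h_1,h_2)$ and summing over $y$, we get
\[
\Gamma_h(uY)=\mathbf{1}_{h_1=0}\sum_{x\in\F}\psi(aux^2+2h_2x).
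\]
The condition $h_1=0$ is equivalent to $Yh=0$, and also to $\ell(s_0,t_0)=0$.
So only $j$ lines contribute. To each we apply Lemma \ref{line}, with
$E=E_1\times E_2$, $\eta=\eta_1\times\overline\eta_2$ and
$\theta=(X_1/s_0,X_2/t_0)$. The bound is $5q$ if $h\neq0$, and $4q$ if $h=0$.
Finally, if $j=2$, then two independent combinations of $X_1,X_2$ annihilate
$h$. Hence $X_1h=0$, and so $h=0$.\hfill$\square$

\section{The constants for split tori\label{app_ex}}

These examples are not used in the proof. They show that $\#T=q-1$ cannot be
replaced by $q$ in Propositions \ref{auto}, \ref{cross} and \ref{sup}.

Take $\psi(x)=\exp(2\pi i\Tr_{\F/\F_p}(x)/p)$. By (\ref{egorov}), the diagonal
torus acts by scalar multiples of dilations. Its signals are therefore
$\varphi_\mu=\mu/\sqrt{q-1}$, with $\mu$ a non-trivial character of
$\F^\times$. Multiplication by $\psi(at^2)$, denoted $\mathsf{C}_a$, is a
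scalar multiple of some $\rho(g)$. So $\mathsf{C}_a$ and $\mathsf{F}$ permute
the signals of split tori, up to scalars.

\subsection{Auto-correlation}

Let $q=7$ and $\mu(3)=e^{\pi i/3}$. For $t=1,\dots,5$ we have
$t/(t+1)=3^4,3^1,3^3,3^5,3^2$. Hence
\[
|\langle\varphi_\mu,\mathsf{M}_3\mathsf{L}_1\varphi_\mu\rangle|
=\frac{1+2\cos(\pi/21)+2\cos(4\pi/21)}{6}>0.77>\frac2{\sqrt7}.
\]

\subsection{Cross-correlation}

Let $q=49$. Every element of $\F_7$ is a square in $\F$, and
$\sum_x\psi(x^2)=7$. The curve $y^2=t(t-1)(t-2)$ has $8$ points over $\F_7$,
and hence $64$ over $\F$. Thus $\sum_t\sigma(t(t-1)(t-2))=14$. Substituting
$y=tx$, we find
\[
\sum_{x,y}\sigma(xy)\psi(4x^2+xy+2y^2)
=\sum_t\sigma(t)\sum_x\psi\big(2(t-1)(t-2)x^2\big)=2\cdot49+7\cdot14=196.
\]
Therefore
\[
\langle\mathsf{F}\mathsf{C}_2\varphi_\sigma,\mathsf{C}_{-4}\varphi_\sigma\rangle
=\frac{196}{7\cdot48}=\frac{4\sqrt q}{q-1}>\frac4{\sqrt q}.
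\]

\subsection{Supremum}

Let $q=49$, and let $\nu$ be a character of $\F^\times$ of order four. Then
$\sum_y\sigma(y)\psi(y^2)$ is the sum of the Gauss sums of $\nu$ and $\nu^3$.
These are equal, because $\nu^3=\nu^7$ and $\psi(x^7)=\psi(x)$. Hence
\[
|\mathsf{F}\mathsf{C}_1\varphi_\sigma(0)|=\frac2{\sqrt{q-1}}>\frac2{\sqrt q}.
\]

\end{document}
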